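\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\W{{\mathfrak S}_n}
\def\affW{\widehat{\mathfrak S}_n}
\def\daffH{\widetilde{\mathbf H}_\kappa}
\def\affH{{\mathbf H}^{\rm aff}}
\def\UU{\C[\underline{u}]}
\def\XL{\C[\underline{x}^{\pm1}]}
\def\Ser{{\mathcal F}}
\def\Diff{{\mathcal D}}
\def\Tra{{\mathcal T}}
\def\Int{{\mathcal I}}
\def\Ocat{{\mathcal O}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\gl{{\mathfrak{gl}}}
\def\lm{\lambda}
\def\Hom{{\rm Hom}}
\def\ch{{\rm ch}\,}
\def\sgn{{\rm sgn}}
\def\tr{{\rm tr}\,}
\def\pf{\noindent{\it Proof.} }
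\def\qed{\hfill$\square$\medskip}

\begin{document}
\title[Double affine Hecke algebras and traces]
{Semisimple modules of the degenerate double affine Hecke algebra
and traces of vertex operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Traces of vertex operators relate the degenerate double affine Hecke
algebra of type $GL_n$ to the category $\mathcal O$ of $\mathfrak{gl}_n$.
We establish this relation at all resonant parameters.
Every formal generalized eigenfunction of the Calogero--Sutherland system
is a trace on a tilting module.
The spherical solutions of the modules on which the Cherednik--Dunkl
operators act semisimply are exactly the linear combinations of traces on
irreducible $\mathfrak{gl}_n$-modules with regular dominant, not
necessarily integral, highest weight.
We determine which of these irreducible modules carry a vertex operator.
As applications we obtain a Littlewood--Richardson selection rule for the
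action of Schur functions, and trace formulas for Jack polynomials at
rational parameters.
\end{abstract}
\maketitle

\begin{center}
{\bf Introduction}
\end{center}

This paper compares the representations of the degenerate double affine
Hecke algebra $\daffH$ of type $GL_n$ with the highest weight
representations of the Lie algebra $\gl_n$.

The algebra $\daffH$ contains the commutative subalgebra $\UU$ generated by
the Cherednik--Dunkl operators. Its irreducible $\UU$-semisimple modules
were classified by Cherednik and by Suzuki and Vazirani \cite{Ch2,SV}.
Suzuki \cite{Su} identified $\daffH$ with a localization of the rational
Cherednik algebra and carried the classification over to that algebra.
The classification is combinatorial, and it is natural to ask what
these modules correspond to for $\gl_n$.

A bridge to $\gl_n$ was found by Etingof and Kirillov \cite{E,EK}.
Put $k=1/\kappa$. They expressed Jack polynomials, and generic
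eigenfunctions of the Calogero--Sutherland system, as traces of vertex
operators with values in a certain module $U_k$.
Their traces are taken on finite-dimensional modules when $k$ is a positive
integer, and on irreducible Verma modules when the parameters are generic.
At resonant parameters the vertex operators on Verma modules have poles.
For finite-dimensional $U_k$ these were analyzed in \cite{ES,STV}.
However, $U_k$ is infinite-dimensional for every integer $\kappa\geq2$,
and it is only at resonant weights that $\UU$-semisimplicity is a
restriction.

We first extend the trace construction to all parameters by using tilting
modules (Theorem~\ref{th;tilting}). Then we determine the regular dominant
weights $\lm$ for which the irreducible module $L(\lm)$ carries a vertex
operator (Theorem~\ref{th;criterion}). The answer is an interlacing
condition on $\lm$. Our main result (Theorem~\ref{th;main}) says that the
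traces on these irreducible modules span exactly the space of spherical
solutions of $\UU$-semisimple $\daffH$-modules. In this sense
semisimplicity for $\daffH$ corresponds to semisimplicity for $\gl_n$.

The correspondence lets us use tensor products of $\gl_n$-modules to study
$\daffH$. The matrix coefficients of a Schur function between spherical
eigenvectors become traces on branching spaces for a Levi subalgebra.
They therefore vanish whenever the corresponding Littlewood--Richardson
multiplicity does (Corollary~\ref{cor;selection}).
We also obtain the formula of Etingof and Kirillov on irreducible modules
for every positive rational $k$, and for the admissible Jack polynomials of
\cite{FJMM} at negative rational $k$ (Corollary~\ref{cor;jack}).
We treat only the degenerate algebra, and we do not settle the
positivity problem for these matrix coefficients (Remark~\ref{rem;open}).

\section{Weights and formal series}

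We work over $\C$. Fix $n\geq2$ and $\kappa\in\C\setminus\{0\}$, and put
$k=1/\kappa$. We assume that $k\notin\Z_{\leq0}$. The excluded algebras are
isomorphic to included ones by the map $\kappa\mapsto-\kappa$ of
\cite[Lemma 3.7]{Su}. For integers $a,b$ we write
$[a,b]=\{a,a+1,\dots,b\}$.

Let $P=\bigoplus_i\Z\epsilon_i\subset\C^n$. Let $Q$ be the root lattice, and
let $Q_+$ be the monoid generated by the $\epsilon_i-\epsilon_{i+1}$.
We write $\mu\leq\lm$ if $\lm-\mu\in Q_+$. Put
$$\rho=(n-1,\dots,1,0),\qquad
\omega_r=\epsilon_1+\dots+\epsilon_r\quad(r\in[0,n]).$$

A weight $\lm\in\C^n$ is {\it regular} if its coordinates are distinct.
It is {\it regular dominant} if $\lm_i-\lm_j\notin\Z_{\leq0}$ for all $i<j$.
The relation $\lm_i-\lm_j\in\Z$ divides $[1,n]$ into classes, and
$W_\lm\subseteq\W$ denotes the group preserving each class.
We call $(i,j)$ a {\it simple pair} of $\lm$ if $i<j$ are consecutive
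elements of one class. The coordinates of a regular dominant weight
decrease along each class. Hence
\begin{equation}\label{eq;unique}
\begin{array}{c}
\text{two regular dominant weights in one $\W$-orbit}\\
\text{which are congruent modulo $P$ are equal.}
\end{array}
\end{equation}

A regular dominant weight $\lm$ is called {\it interlacing} if, for every
simple pair $(i,j)$ and $b=\lm_i-\lm_j$, the following conditions hold:
\begin{align}
\lm_i-\lm_l-k&\in[0,b-1]\quad\text{for some }l\in[i+1,j],\label{eq;I1}\\
\lm_l-\lm_j-k&\in[0,b-1]\quad\text{for some }l\in[i,j-1].\label{eq;I2}
\end{align}
Let $\Int$ denote the set of interlacing weights.

Let $\Ser$ be the ring of formal sums $\sum_{\mu\in\C^n}c_\mu x^\mu$ whose
support lies in a finite union of sets of the form $\mu-Q_+$. Put
$\delta=\prod_{i<j}(x_i-x_j)$. For $c\in\C$ we regard
$\delta^c=x^{c\rho}\prod_{i<j}(1-x_j/x_i)^c$ as an element of $\Ser$.
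The algebra $\Diff$ of differential operators with coefficients in
$\XL[\delta^{-1}]$ acts on $\Ser$.

We say that $\lm$ is an {\it exponent} of $f\in\Ser$ if $\lm-k\rho$ is a
maximal element of the support of $f$. Every element of the support lies
below a maximal one. Let $e_r$ be the $r$-th elementary symmetric
polynomial in $x_1,\dots,x_n$. If $\lm$ is an exponent of $f$, then
$\lm+\omega_r$ is an exponent of $e_rf$.

\section{Cherednik algebras and their solutions}

By \cite[Proposition 3.1]{Su}, the degenerate double affine Hecke algebra
$\daffH$ is the subalgebra of $\Diff\rtimes\W$ generated by $\XL$, $\W$ and
the Dunkl operators
$$y_i=\kappa\partial_i+\sum_{j\neq i}\frac1{x_i-x_j}(1-s_{ij})
\quad(i\in[1,n]).$$
Put $u_i=x_iy_i+\sum_{j>i}s_{ij}$. These commuting elements are obtained
from those of \cite{Su} by conjugating with the longest element of $\W$ and
reversing the numbering. Explicitly,
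\begin{equation}\label{eq;u}
u_i=\kappa x_i\partial_i+n-i+\sum_{j\neq i}b_{ij}(1-s_{ij}),
\qquad b_{ij}=\frac{x_{\max(i,j)}}{x_i-x_j}.
\end{equation}
The series $b_{ij}\in\Ser$ is supported in $-Q_+\setminus\{0\}$.
Put $\UU=\C[u_1,\dots,u_n]$ and $\affH=\C\W\cdot\UU$. Then
$\daffH=\XL\otimes\affH$, and the symmetric polynomials in $u_1,\dots,u_n$
are central in $\affH$.

We also need the following standard presentation
(see \cite[Remark 2.1]{Su}). Let $\affW$ be the group of bijections $w$ of
$\Z$ such that $w(p+n)=w(p)+n$. It is generated by the shift $\pi(p)=p+1$
and the periodic transpositions $s_r$ of $r$ and $r+1$. Define $u_p$ for
all $p\in\Z$ by $u_{p+n}=u_p+\kappa$. Then $\daffH$ is generated by
$\C\affW$ and $\UU$ with the relations
\begin{equation}\label{eq;rel}
\begin{split}
&\pi u_p=u_{p+1}\pi,\qquad s_ru_r=u_{r+1}s_r+1,\\
&s_ru_p=u_ps_r\quad(p\not\equiv r,r+1\bmod n).
\end{split}
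\end{equation}
Accordingly, we extend any $\lm\in\C^n$ to a sequence by
$\lm_{p+n}=\lm_p+1$, and we put $(w\lm)_p=\lm_{w^{-1}(p)}$ for $w\in\affW$.
A vector $v$ has {\it weight} $\zeta=\kappa\lm$ if $u_pv=\zeta_pv$ for all
$p$. A module is {\it $\UU$-semisimple} if it is spanned by weight vectors.

The next lemma is known \cite{Ch2,SV}. We include the proof because we need
it for every $\kappa$ and for reducible modules.

\begin{lemma}\label{lem;weights}
Let $\zeta$ be a weight of a $\UU$-semisimple $\daffH$-module.
If $p<q$ and $\zeta_p=\zeta_q$, then both $\zeta_p+1$ and $\zeta_p-1$ occur
among $\zeta_{p+1},\dots,\zeta_{q-1}$.
\end{lemma}
\pf
Let $v\neq0$ have weight $\zeta$, and put $d=\zeta_r-\zeta_{r+1}$.
If $d=0$, then $(u_r-\zeta_r)s_rv=v$, which contradicts semisimplicity.
So adjacent entries of a weight are distinct. The vector $ds_rv-v$ has
weight $s_r\zeta$, and it can vanish only if $d=\pm1$.

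Take a counterexample with $q-p$ minimal among all weights. Say
$\zeta_p=\zeta_q=a$ and $a+\varepsilon$ does not occur in between, where
$\varepsilon=\pm1$. Then $q\geq p+2$ and $q\not\equiv p\bmod n$.
If $\zeta_{p+1}\neq a\pm1$, then $s_p\zeta$ is a weight, and its positions
$p+1$ and $s_p(q)\leq q$ form a shorter counterexample. Hence
$\zeta_{p+1}=a-\varepsilon$, and likewise $\zeta_{q-1}=a-\varepsilon$.

If $q>p+2$, then by minimality $a$ occurs at some position $t$ between
$p+1$ and $q-1$, and $(p,t)$ is a shorter counterexample.
Therefore $q=p+2$ and $n\geq3$. Both $s_p\zeta$ and $s_{p+1}\zeta$ have two
equal adjacent entries, so they are not weights. Thus $s_pv=\varepsilon v$
and $s_{p+1}v=-\varepsilon v$. This contradicts the braid relation.
\qed

Write $h\in\daffH$ as $h=\sum_{w\in\W}h_ww$ with $h_w\in\Diff$.
A {\it solution} of an $\daffH$-module $M$ is a linear map
$\varphi:M\to\Ser$ such that
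\begin{equation}\label{eq;solution}
\varphi(hm)=\sum_{w\in\W}h_w\varphi(wm)\quad(h\in\daffH,\ m\in M).
\end{equation}
Equivalently, it is a $\Diff$-linear map $M[\delta^{-1}]\to\Ser$, that is,
a formal solution of the Knizhnik--Zamolodchikov connection of $M$.
The series $\varphi(v)$ with $v\in M^{\W}$ are called the
{\it spherical solutions} of $M$.

\begin{lemma}\label{lem;existence}
Let $M$ be a finitely generated $\daffH$-module which is locally finite for
$\UU$. Suppose that $\kappa(\lm+N\rho)$ is a weight of $M$ for all large
integers $N$. Then $M$ has a nonzero solution whose values are supported in
$\lm-k\rho+P$.
\end{lemma}
\pf
Consider the polynomials in $\log x_1,\dots,\log x_n$ whose coefficients are
series in $\Ser$ supported in $\lm-k\rho+P$. Let $S(M)$ be the space of maps
satisfying \eqref{eq;solution} with values in these polynomials.
Let $M_N$ be the generalized weight space of weight $\kappa(\lm+N\rho)$.
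Taking the coefficient of $x^{\lm+N\rho-k\rho}$, without logarithms, gives a
natural map
\begin{equation}\label{eq;res}
S(M)\to M_N^*.
\end{equation}
We claim that it is bijective for large $N$. The lemma follows from the
claim: in a nonzero element of $S(M)$, the coefficient of a monomial of top
degree in the logarithms is a solution.

Both sides of \eqref{eq;res} are left exact in $M$. Since $\XL$ is
noetherian, $M$ is the cokernel of a map between modules of the form
$\daffH\otimes_{\affH}E=\XL\otimes E$ with $\dim E<\infty$.
So we may assume that $M$ has this form. Let $d$ be the total dimension of
the generalized weight spaces of $E$ with weights in $\kappa(\lm+P)$.

Restriction to $E$ identifies $S(M)$ with a space of solutions of the affine
Knizhnik--Zamolodchikov system \cite{Ch1}
\begin{equation}\label{eq;KZ}
\kappa x_i\partial_i\varphi(a)=\varphi((u_i-n+i)a)
-\sum_{j\neq i}b_{ij}\varphi((1-s_{ij})a)\quad(a\in E).
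\end{equation}
This system is integrable and has logarithmic poles in the variables
$x_{i+1}/x_i$. Its constant terms are the commuting operators
$k(u_i-n+i)$. By the local theory of such systems \cite{De}, we have
$\dim S(M)=d$.

Next, \eqref{eq;u} gives
$$u_i(x^\beta\otimes a)=x^\beta\otimes(u_i+\kappa\beta_i)a
+\sum_{j\neq i}b_{ij}(x^\beta-x^{s_{ij}\beta})\otimes s_{ij}a.$$
This action is block triangular for the usual order on $P$, which compares
first the decreasing rearrangements and then the weights themselves.
The diagonal block at $\beta$ differs from $\kappa\beta_i$ by one of finitely
many operators, and it equals $u_i+\kappa\beta_i$ if $\beta$ is strictly
decreasing. For large $N$ only strictly decreasing $\beta$ contribute to
$M_N$, so $\dim M_N=d$. Moreover, every $a\in E$ of generalized weight
$\kappa\mu$ with $\mu\in\lm+P$ gives an element
$$m=x^\beta\otimes a+\sum_{\gamma<\beta}x^\gamma\otimes a_\gamma\in M_N,
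\qquad\beta=\lm+N\rho-\mu.$$

Let $\varphi\in S(M)$ be nonzero. Choose $\mu$ such that $\mu-k\rho$ is
maximal in the union of the supports of the $\varphi(a)$, $a\in E$.
The coefficient of $x^{\mu-k\rho}$ is an $E^*$-valued polynomial in the
logarithms. By \eqref{eq;KZ}, differentiation with respect to $\log x_i$ acts
on it as the transpose of $ku_i-\mu_i$. Hence its constant term $\ell$ is
nonzero and has generalized weight $\kappa\mu$. Choose $a$ of that
generalized weight with $\ell(a)\neq0$. The image of $\varphi$ under
\eqref{eq;res} takes the value $\ell(a)$ on $m$. So \eqref{eq;res} is
injective, and therefore bijective.
\qed

For a symmetric polynomial $\psi$, put $h=\psi(ku_1,\dots,ku_n)$ and
$D_\psi=\sum_wh_w\in\Diff$. The commuting operators $D_\psi$ form the
{\it Calogero--Sutherland system}, and Jack polynomials are their polynomial
eigenfunctions. They satisfy (see \cite{Op})
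\begin{equation}\label{eq;leading}
D_\psi x^{\lm-k\rho}=\psi(\lm)x^{\lm-k\rho}+\text{lower terms}.
\end{equation}
We call $f\in\Ser$ an {\it eigenfunction} with eigenvalue $\lm$ if
$D_\psi f=\psi(\lm)f$ for all $\psi$. Generalized eigenfunctions are defined
similarly. By \eqref{eq;leading}, the exponents of a generalized
eigenfunction with eigenvalue $\lm$ lie in $\W\lm$.

A subspace of $\Ser$ is called {\it regular} if it is stable under
multiplication by $e_1,\dots,e_n$ and is spanned by eigenfunctions with
regular eigenvalues. A sum of regular subspaces is regular.

\begin{lemma}\label{lem;dominant}
Every exponent of an element of a regular subspace is regular dominant.
\end{lemma}
\pf
Let $f$ be a sum of eigenfunctions with regular eigenvalues. It is killed by
$D_\psi$ whenever $\psi$ vanishes at these eigenvalues. By
\eqref{eq;leading}, each exponent $\lm$ of $f$ is a permutation of one of
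them, so it is regular. If $\lm_j-\lm_i=N\in\Z_{>0}$ for some $i<j$, then
$e_i^Nf$ has the exponent $\lm+N\omega_i$, which is not regular.
This is impossible.
\qed

\section{Vertex operators and the category $\Ocat$}

Let $\g=\gl_n$, with matrix units $E_{ij}$ and diagonal subalgebra $\h$.
Let $\Ocat$ be its Bernstein--Gelfand--Gelfand category, with arbitrary
complex weights \cite{H}. We denote by $\Delta(\lm)$, $\nabla(\lm)$ and
$L(\lm)$ the Verma module, the dual Verma module and the irreducible module
with highest weight $\lm-\rho$. For $K\in\Ocat$, let
$K^*=\bigoplus_\mu K[\mu]^*$ be the restricted dual, with the usual dual
action. Thus $\nabla(\lm)^*$ is a lowest weight Verma module.
We write $v_\lm$ for a highest weight vector and $v_\lm^*$ for the dual
lowest weight vector. The Poincar\'e--Birkhoff--Witt theorem gives
\begin{equation}\label{eq;free}
\Delta(\lm)\otimes\nabla(\mu)^*\cong U(\g)\otimes_{U(\h)}\C_{\lm-\mu},
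\end{equation}
with generator $v_\lm\otimes v_\mu^*$. In particular, this module is
projective in the category of weight modules.

Following \cite{EK}, let $U_k$ be the space with basis
$${\bf z}_\beta=(z_1\cdots z_n)^{k-1}z^\beta\quad(\beta\in Q),$$
on which $E_{ij}$ acts by $z_i\,\partial/\partial z_j-(k-1)\delta_{ij}$.
The vector ${\bf z}_\beta$ has weight $\beta$. We identify the zero weight
space $\C{\bf z}_0$ with $\C$.

A {\it vertex operator} on $K\in\Ocat$ is a homomorphism
$\Phi:K\otimes K^*\to U_k$ of $\g$-modules. It is the same as an intertwiner
from $K$ to a completion of $K\otimes U_k$. Its {\it trace} is
$$F_\Phi=\delta^{1-k}\sum_\mu\sum_v\Phi(v\otimes v^*)\,x^\mu\in\Ser,$$
where $v$ runs over a basis of $K[\mu]$ and $v^*$ over the dual basis.
If $K=K_1\oplus K_2$, then $F_\Phi$ is the sum of the traces of the
restrictions of $\Phi$ to $K_1\otimes K_1^*$ and $K_2\otimes K_2^*$.

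For a symmetric polynomial $\psi$, let $C_\psi$ be the central element of
$U(\g)$ which acts on each $\Delta(\lm)$ by $\psi(\lm)$.

\begin{proposition}\label{pr;radial}
{\rm(\cite{E}; see also \cite[Section 6]{EK})}
For any vertex operator $\Phi$ on $K\in\Ocat$, we have
$F_{\Phi\circ(C_\psi\otimes1)}=D_\psi F_\Phi$.
\end{proposition}

The radial part computation in these references uses only the intertwining
property and the cyclicity of the trace. The resulting differential operator
does not depend on $K$, and it is identified with $D_\psi$ on generic Verma
modules.

Recall that a tilting module is a module with both a Verma flag and a dual
Verma flag. For every $\lm$ there is an indecomposable tilting module
$T(\lm)$ whose highest weight $\lm-\rho$ has multiplicity one.
It has a Verma flag beginning with the submodule $\Delta(\lm)$, and a dual
Verma flag ending with the quotient $\nabla(\lm)$
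(\cite{CI}, \cite[Chapter 11]{H}).

\begin{theorem}\label{th;tilting}
For $f\in\Ser$, the following are equivalent.

\smallskip\noindent
{\rm(i)} $f$ is a finite sum of generalized eigenfunctions.

\smallskip\noindent
{\rm(ii)} $f$ is the trace of a vertex operator on a module in $\Ocat$.

\smallskip\noindent
{\rm(iii)} $f$ is the trace of a vertex operator on a tilting module.
\end{theorem}
\pf
Clearly (iii) implies (ii). The center of $U(\g)$ acts on a module in $\Ocat$
through a finite-dimensional quotient, so (ii) implies (i) by
Proposition~\ref{pr;radial}.

The module $T(\mu)\otimes T(\mu)^*$ has a filtration by modules of the form
\eqref{eq;free}, beginning with $\Delta(\mu)\otimes\nabla(\mu)^*$.
By projectivity the filtration splits. Hence $T(\mu)$ has a vertex operator
which sends $v_\mu\otimes v_\mu^*$ to ${\bf z}_0$. Its trace $G_\mu$ is a
generalized eigenfunction with eigenvalue $\mu$, and
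$G_\mu=x^{\mu-k\rho}+\text{lower terms}$.

A nonzero generalized eigenfunction with eigenvalue $\lm$ has an exponent in
$\W\lm$. So such a function is determined by its coefficients at the
monomials $x^{\mu-k\rho}$ with $\mu\in\W\lm$. For the series $G_\mu$
$(\mu\in\W\lm)$ these coefficients form a unitriangular matrix.
Therefore the $G_\mu$ form a basis of the generalized eigenspace, and (i)
implies (iii).
\qed

\section{Irreducible highest weight modules}

In this section $\lm$ is regular dominant. We use the following two facts.

\begin{proposition}\label{pr;KW}
{\rm(\cite{J}, \cite{KW})}

\smallskip\noindent
{\rm(i)} $\ch L(\lm)=\sum_{w\in W_\lm}\sgn(w)\,\ch\Delta(w\lm)$.

\smallskip\noindent
{\rm(ii)} The maximal submodule of $\Delta(\lm)$ is the sum of the Verma
submodules $\Delta(s_{ij}\lm)$ over the simple pairs $(i,j)$ of $\lm$.
\end{proposition}

For $i<j$ and $\mu\in\C^n$, consider the classical lowering operator
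$$\theta_{ij}(\mu)=\sum_{i=p_0<p_1<\dots<p_r=j}\
\prod_{l\in[i,j]\setminus\{p_0,\dots,p_r\}}(\mu_i-\mu_l)\cdot
E_{p_1p_0}E_{p_2p_1}\cdots E_{p_rp_{r-1}}.$$
It sends a $\gl_{j-1}$-singular vector of weight $\mu-\rho$ to a
$\gl_{j-1}$-singular vector (see \cite{Mo}). The next lemma is also classical
(cf.\ \cite{Ca}).

\begin{lemma}\label{lem;singular}
Let $\alpha=\epsilon_i-\epsilon_j$ and $\lm_i-\lm_j=b\in\Z_{>0}$. Put
$$\theta=\theta_{ij}(\lm-(b-1)\alpha)\cdots
\theta_{ij}(\lm-\alpha)\,\theta_{ij}(\lm).$$
Then $\theta v_\lm$ generates the submodule $\Delta(s_{ij}\lm)$ of
$\Delta(\lm)$.
\end{lemma}
\pf
Each factor of $\theta$ is nonzero, so $\theta v_\lm\neq0$.
Suppose first that $\lm$ is a generic point of the hyperplane
$\lm_i-\lm_j=b$. Then $U(\gl_j)v_\lm$ is a multiplicity-free sum of
irreducible Verma modules over $\gl_{j-1}$. So the $\gl_{j-1}$-singular
vectors of weight $\lm-\rho-b\alpha$ form a line. This line contains both
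$\theta v_\lm$ and the generator of $\Delta(s_{ij}\lm)$.
Hence $\theta v_\lm$ is singular for $\g$. By continuity it is singular on
the whole hyperplane. Finally, a singular vector of a given weight in a Verma
module is unique up to a scalar.
\qed

\begin{theorem}\label{th;criterion}
Let $\lm$ be regular dominant. The space of vertex operators on $L(\lm)$ is
one-dimensional if $\lm$ is interlacing, and is zero otherwise.
\end{theorem}
\pf
By \eqref{eq;free}, the space
$\Hom_\g(\Delta(\lm)\otimes\nabla(\lm)^*,U_k)$ is spanned by the map $B$ with
$B(v_\lm\otimes v_\lm^*)={\bf z}_0$. We have to decide when $B$ factors
through $L(\lm)\otimes L(\lm)^*$.

Let $\omega$ be the automorphism $E_{pq}\mapsto-E_{qp}$ of $\g$.
The modules $\nabla(\lm)^*$ and $L(\lm)^*$ are the twists of $\Delta(\lm)$
and $L(\lm)$ by $\omega$. By Proposition~\ref{pr;KW}-(ii),
Lemma~\ref{lem;singular} and \eqref{eq;free}, the kernel of the projection to
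$L(\lm)\otimes L(\lm)^*$ is generated by the vectors
$$\theta v_\lm\otimes v_\lm^*=\theta(v_\lm\otimes v_\lm^*),\qquad
v_\lm\otimes\omega(\theta)v_\lm^*=\omega(\theta)(v_\lm\otimes v_\lm^*),$$
with one $\theta$ for each simple pair $(i,j)$. So $B$ factors if and only if
$\theta{\bf z}_0=\omega(\theta){\bf z}_0=0$ for every simple pair.

For a chain $i=p_0<\dots<p_r=j$ and $c\in\Z$, we have
\begin{align*}
E_{p_1p_0}\cdots E_{p_rp_{r-1}}{\bf z}_{-c\alpha}
&=(k-1-c)(k-1)^{r-1}{\bf z}_{-(c+1)\alpha},\\
\omega(E_{p_1p_0}\cdots E_{p_rp_{r-1}}){\bf z}_{c\alpha}
&=-(k-1-c)(-k)^{r-1}{\bf z}_{(c+1)\alpha}.
\end{align*}
A chain is determined by an arbitrary subset of $[i+1,j-1]$, so the sums
over chains factorize:
\begin{align*}
\theta_{ij}(\lm-c\alpha){\bf z}_{-c\alpha}
&=(k-1-c)\prod_{i<l<j}(\lm_i-\lm_l+k-1-c)\cdot{\bf z}_{-(c+1)\alpha},\\
\omega(\theta_{ij}(\lm-c\alpha)){\bf z}_{c\alpha}
&=-(k-1-c)\prod_{i<l<j}(\lm_i-\lm_l-k-c)\cdot{\bf z}_{(c+1)\alpha}.
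\end{align*}
Take the product over $c\in[0,b-1]$ and use $\lm_i=\lm_j+b$. We find that
$\theta{\bf z}_0=0$ is equivalent to \eqref{eq;I2}, and that
$\omega(\theta){\bf z}_0=0$ is equivalent to \eqref{eq;I1}.
The factors $k-1-c$ account for $l=i$ in \eqref{eq;I2} and for $l=j$ in
\eqref{eq;I1}.
\qed

\begin{remark}
For $k\in\Z_{>0}$ and $\lm\in P$, the condition reads
$\lm_i-\lm_{i+1}\geq k$ for all $i$. This is the existence lemma of
\cite[Section 4]{EK}.
\end{remark}

For $\lm\in\Int$, let $\Phi_\lm$ be the vertex operator on $L(\lm)$ induced
by $B$, and let $F_\lm$ be its trace. Then $F_\lm$ is an eigenfunction with
eigenvalue $\lm$, and $F_\lm=x^{\lm-k\rho}+\text{lower terms}$. Put
$$\Tra=\bigoplus_{\lm\in\Int}\C F_\lm\subset\Ser.$$

Let $\g_\lm$ be the Levi subalgebra spanned by the $E_{ij}$ with
$\lm_i-\lm_j\in\Z$, and let $\rho_\lm$ be half the sum of its positive roots.
For a regular dominant $\nu\in\lm+P$, let $E(\nu)$ be the finite-dimensional
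irreducible $\g_\lm$-module with highest weight $\nu-\rho_\lm$.
For a finite-dimensional rational $GL_n$-module $V$ with character $\chi_V$,
put
$$m_{\lm}^{\nu}(V)=\dim\Hom_{\g_\lm}(E(\nu),V\otimes E(\lm)).$$

\begin{proposition}\label{pr;tensor}
{\rm(i)} The module $V\otimes L(\lm)$ is the direct sum of the modules
$L(\nu)$, for regular dominant $\nu\in\lm+P$, with multiplicities
$m_\lm^\nu(V)$.

\smallskip\noindent
{\rm(ii)} Let $\lm\in\Int$. There are endomorphisms $Y_\lm^\nu(V)$ of the
spaces $\Hom_\g(L(\nu),V\otimes L(\lm))$ such that
$$\chi_VF_\lm=\sum_{\nu\in\Int\cap(\lm+P)}\tr Y_\lm^\nu(V)\cdot F_\nu.$$
In particular, $\Tra$ is a regular subspace of $\Ser$.
\end{proposition}
\pf
(i) By Proposition~\ref{pr;KW}-(i) and the $\W$-invariance of $\chi_V$,
$$\ch(V\otimes L(\lm))=\sum_\nu
\Bigl(\sum_{w\in W_\lm}\sgn(w)\dim V[w\nu-\lm]\Bigr)\ch L(\nu),$$
where $\nu$ runs over the regular dominant weights in $\lm+P$. The same
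computation for $\g_\lm$ shows that the inner sum is $m_\lm^\nu(V)$.
By \eqref{eq;unique}, these $L(\nu)$ have distinct central characters.
An irreducible module has no nontrivial self-extension in $\Ocat$.
Hence the sum is direct.

\noindent
(ii) The pairing $V\otimes V^*\to\C$ and $\Phi_\lm$ together give a vertex
operator on $V\otimes L(\lm)$ with trace $\chi_VF_\lm$.
By Theorem~\ref{th;criterion}, its restriction to the isotypic component of
$L(\nu)$ is zero if $\nu\notin\Int$. If $\nu\in\Int$, the restriction has the
form $Y_\lm^\nu(V)\otimes\Phi_\nu$. Now take traces.
\qed

\begin{lemma}\label{lem;rigid}
Let $f$ be an eigenfunction which lies in a regular subspace $\mathcal V$.
If all exponents of $f$ are interlacing, then $f=\sum_\nu c_\nu F_\nu$,
where $\nu$ runs over the exponents of $f$ and $c_\nu$ is the coefficient of
$x^{\nu-k\rho}$ in $f$.
\end{lemma}
\pf
The difference $f'=f-\sum_\nu c_\nu F_\nu$ is an eigenfunction with the same
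eigenvalue, and it lies in the regular subspace ${\mathcal V}+\Tra$.
Suppose that $f'$ has an exponent $\mu$. Then $\mu\leq\nu$ for some exponent
$\nu$ of $f$, and $\mu$ is regular dominant by Lemma~\ref{lem;dominant}.
So $\mu=\nu$ by \eqref{eq;unique}. But the exponents of $f$ are distinct
modulo $P$, again by \eqref{eq;unique}, so the coefficient of
$x^{\nu-k\rho}$ in $f'$ is zero. This is a contradiction, and hence $f'=0$.
\qed

\section{$\UU$-semisimple modules}

\begin{proposition}\label{pr;inT}
Every spherical solution of a $\UU$-semisimple $\daffH$-module lies in
$\Tra$.
\end{proposition}
\pf
Let $\varphi$ be a solution of a $\UU$-semisimple module $M$.
Call $\lm\in\C^n$ {\it spherical} if there are a vector $v\in M^{\W}$ and a
linear form $\ell$ on the $\affH$-module $\UU v$ such that
$$\ell(v)\neq0,\qquad\ell\circ u_i=\kappa\lm_i\,\ell\quad(i\in[1,n]).$$
In this case $\kappa\lm$ is a weight of $M$.

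\smallskip\noindent
{\it Step 1. Every exponent $\lm$ of $\varphi(v)$, $v\in M^{\W}$, is
spherical.}
The subspaces of $\UU v$ obtained by bounding the degree in $u$ are
$\W$-stable. By \eqref{eq;u} and induction on the degree, the support of
$\varphi(m)$ lies below the support of $\varphi(v)$ for every $m\in\UU v$.
Let $\ell(m)$ be the coefficient of $x^{\lm-k\rho}$ in $\varphi(m)$.
By the maximality of $\lm-k\rho$, the terms of \eqref{eq;u} containing
$b_{ij}$ do not contribute to $\ell(u_im)$. Hence
$\ell(u_im)=\kappa\lm_i\ell(m)$.

\smallskip\noindent
{\it Step 2. Sorting.}
Let $\lm$ be spherical, let $r\in[1,n-1]$, and put
$d=\kappa(\lm_r-\lm_{r+1})$. By \eqref{eq;rel}, the form
$d\,\ell\circ s_r-\ell$ has weight $\kappa s_r\lm$. Its value on $v$ is
$(d-1)\ell(v)$. So $s_r\lm$ is spherical unless $d=1$.
Order $\C$ lexicographically by real and imaginary parts. It follows that we
can sort the coordinates of $\lm$ in any interval of $[1,n]$, so that
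$\kappa\lm$ becomes weakly decreasing there, and the result is spherical.

Sorting all the coordinates and applying Lemma~\ref{lem;weights}, we see that
spherical weights are regular. Now $M^{\W}$ is spanned by eigenvectors of the
symmetric polynomials in $u$, and $\varphi$ sends these to eigenfunctions.
A nonzero one has an exponent, so its eigenvalue is regular by Step 1.
Thus $\varphi(M^{\W})$ is a regular subspace. By Lemma~\ref{lem;dominant},
all exponents of its elements are regular dominant.

\smallskip\noindent
{\it Step 3. Every exponent $\lm$ of $\varphi(v)$ is interlacing.}
Let $(i,j)$ be a simple pair and $b=\lm_i-\lm_j$. Replacing $v$ by
$e_{i-1}^Ne_j^Nv$ replaces $\lm$ by $\lm+N(\omega_{i-1}+\omega_j)$. This does
not change the differences of the coordinates in $[i,j]$. So we may assume
that
\begin{equation}\label{eq;far}
|\lm_l-\lm_i|>b+|k|\quad(l\in[1,n]\setminus[i,j]).
\end{equation}
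Sort the coordinates in $[i,j]$ as in Step 2. Let $\mu$ be the result, and
let $l'$ denote the new position of the $l$-th coordinate.

We have $\mu_{i'}=\mu_{j'+bn}$. An integer strictly between $i'$ and $j'+bn$
has the form $l'+cn$ with $l\in[1,n]$ and $c\in[0,b]$. Here $l'>i'$ if $c=0$,
and $l'<j'$ if $c=b$. By Lemma~\ref{lem;weights}, for each sign there are such
$l$ and $c$ with $\lm_l+c=\lm_i\pm k$. By \eqref{eq;far}, we have
$l\in[i,j]$.

Take the minus sign. If $c=b$, then $\kappa\lm_l=\kappa\lm_j-1$, so $l'>j'$
by the sorting. This is excluded. Hence $\lm_i-\lm_l-k=c\in[0,b-1]$.
Also $l\neq i$, because $k\notin\Z_{\leq0}$. This proves \eqref{eq;I1}.

Take the plus sign. If $c=0$, then $\kappa\lm_l=\kappa\lm_i+1$, so $l'<i'$.
This is excluded. Hence $\lm_l-\lm_j-k=b-c\in[0,b-1]$, and $l\neq j$.
This proves \eqref{eq;I2}.

\smallskip
The proposition now follows from Lemma~\ref{lem;rigid}.
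\qed

For the converse we use Young's seminormal formulas, as in \cite{Ch2,SV}.
The module constructed here need not be irreducible.

\begin{proposition}\label{pr;fromT}
For every $\lm\in\Int$, the series $F_\lm$ is a spherical solution of a
finitely generated $\UU$-semisimple $\daffH$-module.
\end{proposition}
\pf
Extend $\lm$ to a sequence and put $\zeta=\kappa\lm$. For $p\in\Z$, let
$\bar p\in[1,n]$ be its residue modulo $n$.

Up to translation by multiples of $n$, two consecutive occurrences of a value
in $\zeta$ are at positions $i$ and $j+bn$, where $(i,j)$ is a simple pair
and $b=\lm_i-\lm_j$. By \eqref{eq;I1} and \eqref{eq;I2}, we can choose
\begin{align*}
t_-&=l+cn\quad\text{with }l\in[i+1,j],\ c\in[0,b-1],\
\zeta_{t_-}=\zeta_i-1,\\
t_+&=l+cn\quad\text{with }l\in[i,j-1],\ c\in[1,b],\
\zeta_{t_+}=\zeta_i+1.
\end{align*}
Call the pairs $(i,t_\pm)$ and $(t_\pm,j+bn)$, and their translates by
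multiples of $n$, the {\it edges}. Every edge $(p,q)$ satisfies
\begin{equation}\label{eq;edge}
p<q,\qquad\bar p\leq\bar q,\qquad\zeta_p-\zeta_q=\pm1.
\end{equation}
The sign is $+$ when $p$ and $q$ lie in the same interval $[cn+1,cn+n]$.

Let $X$ be the set of $w\in\affW$ such that $w(p)<w(q)$ for every edge
$(p,q)$. For $w\in X$, any two equal entries of $w\zeta$ are separated by at
least two other entries. On the space with basis $\{v_w\}_{w\in X}$, define
$$u_rv_w=(w\zeta)_rv_w,\qquad\pi v_w=v_{\pi w},$$
$$s_rv_w=d^{-1}v_w+
\begin{cases}
v_{s_rw}&(\bar p>\bar q),\\
(1-d^{-2})v_{s_rw}&(\bar p<\bar q),
\end{cases}$$
where $p=w^{-1}(r)$, $q=w^{-1}(r+1)$ and $d=\zeta_p-\zeta_q\neq0$.
If $s_rw\notin X$, then $(p,q)$ is an edge, and the coefficient of $v_{s_rw}$
vanishes by \eqref{eq;edge}. So the operators are well defined.
The braid relation is the usual identity for the seminormal form. It holds
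because any three consecutive entries of $w\zeta$ are distinct.
The other relations of $\affW$ and the relations \eqref{eq;rel} are
immediate. We obtain a $\UU$-semisimple $\daffH$-module.

Let $\sigma\in\W$ be the permutation for which
$\xi=\sigma\zeta$ is lexicographically decreasing on $[1,n]$.
Then $\sigma\in X$ by the sentence following \eqref{eq;edge}.
Put $v=\sum_{w\in\W}wv_\sigma$. It is a $\W$-invariant vector, on which each
symmetric polynomial $\psi(ku_1,\dots,ku_n)$ acts by $\psi(\lm)$.
By the standard expansion of the symmetrizer in terms of intertwiners, the
coefficient of $v_\sigma$ in $v$ is
$$\prod_{1\leq r<t\leq n}\Bigl(1+\frac1{\xi_r-\xi_t}\Bigr)\neq0.$$
The weights $w\zeta$ $(w\in\W)$ are distinct. Hence the submodule
$M=\daffH v$ contains $v_\sigma$.

For $N\geq2$, define $\tau\in\affW$ by $\tau(p)=p-nN(n-\bar p)$, so that
$\tau\lm=\lm+N\rho$. If $\bar p>\bar q$, then
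$$\tau(p)-\tau(q)\geq p-q+2n>\sigma(p)-\sigma(q).$$
Pass from $\sigma$ to $\tau$ along a reduced expression of $\tau\sigma^{-1}$.
By this inequality, every simple reflection that is used falls under the case
$\bar p>\bar q$ of the formula for $s_rv_w$. Therefore $\tau\in X$ and
$v_\tau\in M$. Thus $\kappa(\lm+N\rho)$ is a weight of $M$ for all $N\geq2$.

By Lemma~\ref{lem;existence}, $M$ has a nonzero solution $\varphi$ supported
in $\lm-k\rho+P$. Since $v$ is invariant and generates $M$, we have
$\varphi(v)\neq0$ by \eqref{eq;solution}. It is an eigenfunction with
eigenvalue $\lm$. By Proposition~\ref{pr;inT} and \eqref{eq;unique}, it is a
nonzero multiple of $F_\lm$.
\qed

\begin{theorem}\label{th;main}
For $f\in\Ser$, the following are equivalent.

\smallskip\noindent
{\rm(i)} $f$ is a spherical solution of a $\UU$-semisimple $\daffH$-module.

\smallskip\noindent
{\rm(ii)} $f$ is the trace of a vertex operator on a finite direct sum of
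irreducible modules $L(\lm)$ with $\lm$ regular dominant.

\smallskip\noindent
The series with these properties form a vector space with basis $F_\lm$,
where $\lm$ runs over the interlacing weights.
\end{theorem}
\pf
By Theorem~\ref{th;criterion}, condition (ii) means that $f\in\Tra$.
A direct sum of $\UU$-semisimple modules is $\UU$-semisimple. So condition
(i) also means that $f\in\Tra$, by Propositions~\ref{pr;inT}
and~\ref{pr;fromT}.
\qed

\section{Schur functions and Jack polynomials}

\begin{corollary}\label{cor;selection}
Let $M$ be an irreducible $\UU$-semisimple $\daffH$-module which is not a
torsion module over $\XL$. Then there are a subset $\Omega\subset\Int$,
contained in one coset of $P$, and a basis $\{v_\lm\}_{\lm\in\Omega}$ of
$M^{\W}$ such that
$$\psi(ku_1,\dots,ku_n)\,v_\lm=\psi(\lm)v_\lm,\qquad
\chi_V\,v_\lm=\sum_{\nu\in\Omega}\tr Y_\lm^\nu(V)\cdot v_\nu$$
for every symmetric polynomial $\psi$ and every finite-dimensional rational
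$GL_n$-module $V$. In particular, $v_\nu$ can occur in $\chi_Vv_\lm$ only if
the $\g_\lm$-module $V\otimes E(\lm)$ contains $E(\nu)$.
\end{corollary}
\pf
The connection $M[\delta^{-1}]$ is nonzero. It is a quotient of a connection
of the form \eqref{eq;KZ}, so it has regular singularities along the divisors
$x_{i+1}/x_i=0$ \cite{De}. A common eigenvector of the commuting local
monodromies gives a nonzero solution $\varphi$ supported in one coset of $P$.

By \eqref{eq;solution}, the vectors $m$ such that $\varphi(wm)=0$ for all
$w\in\W$ form a proper submodule of $M$. Hence $\varphi$ is injective on
$M^{\W}$. By Theorem~\ref{th;main} and \eqref{eq;unique}, it sends each
eigenvector in $M^{\W}$ of the symmetric polynomials in $u$ to a multiple of
a single $F_\lm$. Define $v_\lm$ by $\varphi(v_\lm)=F_\lm$, and apply
Proposition~\ref{pr;tensor}.
\qed

\begin{remark}
Through the induction functor of \cite[Proposition 7.1]{Su}, the corollary
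applies to those modules over the rational Cherednik algebra listed in
\cite[Theorem 7.2]{Su} which have full support.

The rule is stronger than the condition that $\nu-\lm$ be a weight of $V$.
For example, let $n=4$ and $2k\notin\Z$. The weight $\lm=(1,1-k,k,0)$ is
interlacing, $\g_\lm\cong\gl_2\oplus\gl_1\oplus\gl_1$, and $E(\lm)$ is
one-dimensional. The module $V=S^4\C^4$ has the weight $\omega_4$, but its
restriction to $\g_\lm$ does not contain the determinant character.
Hence $F_{\lm+\omega_4}=e_4F_\lm$ does not occur in $\chi_VF_\lm$.
\end{remark}

For a partition $\mu$ with at most $n$ parts, let $P_\mu$ be the monic Jack
polynomial with eigenvalue $\mu+k\rho$.

\begin{corollary}\label{cor;jack}
Suppose that one of the following holds.

\smallskip\noindent
{\rm(i)} $k\notin\Q_{\leq0}$.

\smallskip\noindent
{\rm(ii)} $k=-r/a$ with coprime integers $r\geq1$ and $a\geq2$, and
$\mu_i-\mu_{i+a-1}\geq r+1$ for all $i\in[1,n-a+1]$.

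\smallskip\noindent
Then $\mu+k\rho$ is interlacing, and $P_\mu=F_{\mu+k\rho}$ is the trace of a
vertex operator on the irreducible module with highest weight
$\mu+(k-1)\rho$.
\end{corollary}
\pf
Put $\lm=\mu+k\rho$. In case (i), $\lm$ is regular dominant. If $(i,j)$ is a
simple pair, then $k(j-i)$ is a positive integer, so $b>\mu_i-\mu_j$.
In case (ii), the simple pairs are the $(i,i+a)$, and
$b=\mu_i-\mu_{i+a}-r$. The inequalities on $\mu$ show that $b$ exceeds both
$\mu_i-\mu_{i+1}$ and $\mu_{i+a-1}-\mu_{i+a}$. Thus in both cases $\lm$ is
regular dominant, \eqref{eq;I1} holds with $l=i+1$, and \eqref{eq;I2} holds
with $l=j-1$.

In case (i), the $P_\mu$ form a basis of the symmetric polynomials.
In case (ii), the $P_\mu$ for the indicated $\mu$ are well defined and span
an ideal in the ring of symmetric polynomials \cite{FJMM}. In both cases they
span a regular subspace. The only exponent of $P_\mu$ is $\lm$, so
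Lemma~\ref{lem;rigid} gives $P_\mu=F_\lm$.
\qed

\begin{remark}
For $k\in\Z_{>0}$ and for generic $k$, Corollary~\ref{cor;jack} is the
classical limit of \cite[Theorems 1 and 2]{EK}. The device of tensoring a
vertex operator with $V$ also comes from \cite{EK}. For generic weights, the
operators $Y_\lm^\nu(V)$ are diagonal blocks of the exchange matrices of
\cite{EV}.
\end{remark}

\begin{remark}\label{rem;open}
We do not know whether $\tr Y_\lm^\nu(V)$ is nonnegative for the polynomial
representation with $\kappa\in\Z_{>0}$. By the duality for Jack polynomials,
this question is the limit $q\to1$ of Haglund's Schur positivity conjecture
(see \cite{AHW}). Our results bound the support of these coefficients but do
not determine their signs.
\end{remark}

\end{document}
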